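\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.5in, left=1.5in, right=1.5in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \vol {{\rm vol}}
\def \conv {{\rm conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Extremal projections of $l_p^n$-balls and the simplex]{Extremal projections of $l_p^n$-balls and of the regular $n$-simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Volume, orthogonal projection, $l_p^n$-ball, simplex}
\subjclass[2020]{Primary: 52A38, 52A40. Secondary: 52A20}

\begin{abstract}
We prove that for every $k$-dimensional subspace $H$ of $\R^n$ the quotient $\vol_k(P_H B_p^n)/\vol_k(B_p^k)$ is non-decreasing in $p \in [1,\infty]$, and that the same holds over the complex field. This is the analogue for projections of the theorem of Meyer and Pajor on sections. It was known for real lines and hyperplanes. In particular, for $1 \le p < 2$ the largest $k$-dimensional projections of $B_p^n$ are exactly the coordinate ones. We also determine the largest $k$-dimensional projections of the regular $n$-simplex if $k \le \frac{n+1}2$ or if $n+1-k$ divides $n+1$.
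\end{abstract}

\maketitle

\section{Introduction}

Sharp volume estimates for sections and projections of the $l_p^n$-balls and of the simplex are a classical topic in convex geometry. Results and open problems are collected in the survey of Nayar and Tkocz \cite{NT}. \\

Ball \cite{B1} determined the largest hyperplane section of the cube. In \cite{B2} he gave two bounds for sections of any dimension $k$, each sharp for certain pairs $(n,k)$. Meyer and Pajor \cite{MP} proved that for each $k$-dimensional subspace $H$ the quotient $\vol_k(B_p^n \cap H)/\vol_k(B_p^k)$ is non-decreasing in $p \ge 1$. For the regular simplex, the largest central hyperplane sections are due to Webb \cite{W} and the smallest to Ambrus and G\'argy\'an \cite{AG}. K\"onig \cite{Ko} found the largest sections far from the centroid. \\

Less is known about projections. Barthe and Naor \cite{BN} proved that the quotient $\vol_k(P_H B_p^n)/\vol_k(B_p^k)$ is non-decreasing in $p \ge 1$ if $H$ is a hyperplane. For lines this is elementary. Their proof uses Cauchy's projection formula, and the problem for other dimensions was left open. For $p \ge 2$ the quotient is at least $1$ by \cite{MP}, since a projection contains the corresponding section. That it is at most $1$ for $p=1$ was shown by Ivanov, first for $k=2,3$ \cite{I1} and recently for all $k$ \cite{I2}. To our knowledge even this bound was open for $1<p<2$ and general $k$. In this paper we prove the monotonicity for all subspaces. \\

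The extremal projections of the regular $n$-simplex are known for hyperplanes, see Martini and Weissbach \cite{MW}. Filliman \cite{F} studied the problem in arbitrary dimension $k$ and solved it for special pairs $(n,k)$. We give two upper bounds which play the same role for this problem as the bounds of \cite{B2} do for sections of the cube. \\

We need some notation. The Euclidean norm is $|\cdot|$, the volume of the $d$-dimensional Euclidean unit ball is $\kappa_d$, and $P=P_H$ is the orthogonal projection onto a subspace $H$. We write $x \in \R^{nm}$ as $x=(x_1,\ldots,x_n)$ with blocks $x_j \in \R^m$ and put
$$\|x\|_p := \Big(\sum_{j=1}^n |x_j|^p\Big)^{1/p} \ , \quad B_p^{n,m} := \{ x \in \R^{nm} \ | \ \|x\|_p \le 1 \} \ ,$$
with $\|x\|_\infty := \max_j |x_j|$. For $m=1$ this is the real ball $B_p^n$, and for $m=2$ it is the complex one. A {\it coordinate subspace} is one defined by the vanishing of some of the blocks. If $H \subset \R^{nm}$ has dimension $km$, $1 \le k \le n$, let
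$$R(H,p) := \frac{\vol_{km}(P_H B_p^{n,m})}{\vol_{km}(B_p^{k,m})} \ .$$
Then $R(H,2)=1$ for all $H$, and $R(H,p)=1$ for all $p$ if $H$ is a coordinate subspace. A block which vanishes identically on $H$ can be deleted without changing $R(H,p)$. In all proofs concerning the balls we therefore make the \\

{\bf General Assumption.} For each $j$ there is $u \in H$ with $u_j \ne 0$. \\

Under this assumption, $H$ is a coordinate subspace only if $k=n$. Our first result is

\begin{theorem}\label{th1}
Let $m \ge 1$, $1 \le k \le n$, and let $H$ be a $km$-dimensional subspace of $\R^{nm}$ which is not a coordinate subspace. Then $p \mapsto R(H,p)$ is strictly increasing on $[1,\infty]$.
\end{theorem}

Comparing with $p=2$, we get

\begin{corollary}\label{cor}
Let $1 \le p < 2$ and let $H$ be a $k$-dimensional subspace of $\R^n$. Then
$$\vol_k(P_H B_p^n) \le \vol_k(B_p^k) \ ,$$
with equality only for coordinate subspaces. For $2<p \le \infty$ the reverse inequality holds, with the same equality cases. Both statements are also true for the complex $l_p^n$-balls and complex subspaces.
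\end{corollary}

We turn to the regular simplex $\Delta^n := \conv\{e_1,\ldots,e_N\} \subset \R^N$ of side-length $\sqrt 2$, where $N := n+1$. Let $\mathbf 1 := (1,\ldots,1)$. We project onto $k$-dimensional subspaces $H \subset \mathbf 1^\perp$ and put $c := N-k$.

For a partition $\mathcal P$ of $\{1,\ldots,N\}$ into $c$ classes of sizes $n_1,\ldots,n_c$, let $H_{\mathcal P}$ be the space of vectors whose coordinates add up to zero on each class. It has dimension $k$. The projection of $\Delta^n$ onto $H_{\mathcal P}$ is the convex hull of centered copies of the simplices $\Delta^{n_i-1}$, lying in mutually orthogonal subspaces. The normalized volume $d! \, \vol_d$ is multiplicative under such convex hulls, and it equals $\sqrt{n_i}$ for $\Delta^{n_i-1}$. Hence
\begin{equation}\label{eq1.1}
\vol_k(P_{H_{\mathcal P}} \Delta^n) = \frac{\sqrt{n_1 \cdots n_c}}{k!} \ .
\end{equation}

\begin{theorem}\label{th2}
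Let $1 \le k \le n$, $N=n+1$, $c=N-k$, and let $H \subset \mathbf 1^\perp$ be a $k$-dimensional subspace. \\
(a) We have
$$\vol_k(P_H \Delta^n) \le \frac{2^{k/2}}{k!} \ .$$
Equality holds if and only if $N \ge 2k$ and $H=H_{\mathcal P}$, where $\mathcal P$ consists of $k$ pairs and $N-2k$ singletons. \\
(b) We have
$$\vol_k(P_H \Delta^n) \le \frac 1 {k!} \left(\frac N c\right)^{c/2} \ .$$
Equality holds if and only if $c$ divides $N$ and $H=H_{\mathcal P}$, where all classes of $\mathcal P$ have size $N/c$.
\end{theorem}

Thus for $k \le \frac{n+1}2$ the largest projections are regular cross-polytopes. Part (a) contains the theorem of \cite{I2}, since the projection of $\Delta^{2n-1}$ onto $\{(u,-u) \ | \ u \in H\}$ is congruent to $\frac 1 {\sqrt 2} P_H B_1^n$.

We do not determine the maximum if $k>N/2$ and $c$ does not divide $N$. In that case $l := \lfloor N/c \rfloor \ge 2$. On $[l,l+1]$ the logarithm exceeds its chord by at most $1/(8l^2)$. So the bound in (b) exceeds \eqref{eq1.1}, for classes of sizes $l$ and $l+1$, by a factor of at most $\exp(c/(16 l^2)) \le e^{k/64}$. We expect these partitions to be optimal. \\

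The proof of Theorem \ref{th1} resembles the argument of K\"onig \cite{Ko} in its use of Lagrange multipliers. There the Lagrange equations decouple, so that the free coordinates of a critical point all solve one scalar equation whose coefficients contain the multipliers. The point is then moved, and the effect is read off from an explicit volume formula. We use multipliers on the fibres of the projection. Our scalar equation has exactly one solution. Hence the multipliers parametrize $H$, and this gives the volume formula of chapter 2. In chapter 3 we construct the map by which the coordinates are moved. In chapter 4 we compare the formulas for two values of $p$ term by term. Chapter 5 contains the proof of Theorem \ref{th2}.

Two ideas come from earlier work. Changes of variables composed of one-dimensional transport maps, with the Jacobian expanded by the Cauchy-Binet formula, occur in Barthe's proof of the reverse Brascamp-Lieb inequality \cite{Ba}. Comparing the determinant of a simplicial cone with a Gaussian integral over the cone is the idea of Ivanov \cite{I2}. We use it in chapter 5, and the proof of Theorem \ref{th1} may be seen as a smooth version of it.

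\section{A volume formula for projections}

Let $K$ be a convex body in a $d$-dimensional Euclidean space, with $0$ in its interior and with gauge $\|\cdot\|_K$. Then
\begin{equation}\label{eq2.1}
\int \exp(-\|y\|_K^p) \, dy = \Gamma\left(1+\frac d p\right) \vol_d(K) \ .
\end{equation}
For $1 \le p < \infty$, $s \ge 0$ and $x \in \R^{nm}$ put
$$\beta_p := \left(\kappa_m \Gamma\left(1+\frac m p\right)\right)^{1/m} \ , \quad f_p(s) := e^{-(\beta_p s)^p} \ , \quad F_p(x) := \prod_{j=1}^n f_p(|x_j|) \ .$$
Then $f_p(0)=1$ and $\int_{\R^m} f_p(|z|) \, dz = 1$. The gauge of $P B_p^{n,m}$ is $y \mapsto \min \{ \|x\|_p \ | \ Px=y \}$. We apply \eqref{eq2.1} to $\beta_p^{-1} P B_p^{n,m}$ and to $\beta_p^{-1} B_p^{k,m}$. The second integral equals $1$, so that
\begin{equation}\label{eq2.2}
R(H,p) = \int_H M_p(y) \, dy \ , \quad M_p(y) := \max \{ F_p(x) \ | \ Px=y \} \ .
\end{equation}

We call an increasing bijection $\rho$ of $[0,\infty)$ {\it admissible} if it is $C^1$ on $(0,\infty)$ with $\rho'>0$. It acts on $\R^{nm}$ block by block,
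$$\hat\rho(x)_j := \rho(|x_j|) \frac{x_j}{|x_j|} \ , \quad \hat\rho(x)_j := 0 \ \text{ if } x_j=0 \ .$$
Let $H_0 := \{ u \in H \ | \ u_j \ne 0 \text{ for all } j \}$. By the General Assumption, $H_0$ is open and has full measure in $H$.

For $u \in H_0$ choose an orthonormal basis $(b_i)_{i=1}^{nm}$ of $\R^{nm}$ which has $m$ vectors in each block, one of those in the $j$-th block being $u_j/|u_j|$. For this vector put $\lambda_i(\rho,u) := \rho'(|u_j|)$. For the other $m-1$ vectors of the block put $\lambda_i(\rho,u) := \rho(|u_j|)/|u_j|$. The derivative of $\hat\rho$ at $u$ is diagonal in this basis, with eigenvalues $\lambda_i(\rho,u)$. Note that the basis does not depend on $\rho$.

\begin{lemma}\label{lem1}
Let $\rho$ be admissible. Then $P \hat\rho : H \to H$ is injective and maps $H \setminus H_0$ onto a null set. On $H_0$ it is $C^1$, with Jacobian determinant
\begin{equation}\label{eq2.3}
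D_\rho(u) = \sum_{I \subset \{1,\ldots,nm\}, \ |I|=km} \big(\det (Pb_i)_{i \in I}\big)^2 \prod_{i \in I} \lambda_i(\rho,u) > 0 \ .
\end{equation}
\end{lemma}

\begin{proof}
i) The map $\hat\rho$ is the gradient of the strictly convex function $x \mapsto \sum_j \int_0^{|x_j|} \rho(t) \, dt$. Hence for $u \ne u'$ in $H$
$$\langle P\hat\rho(u) - P\hat\rho(u'), u-u' \rangle = \langle \hat\rho(u) - \hat\rho(u'), u-u' \rangle > 0 \ ,$$
and $P\hat\rho$ is injective. \\

ii) The set $H \setminus H_0$ is the finite union of the sets
$$\{ u \in H \ | \ u_j=0 \text{ if and only if } j \in A \} \ , \quad \emptyset \ne A \subset \{1,\ldots,n\} \ .$$
Each of them is relatively open in a proper subspace of $H$, and the restriction of $P\hat\rho$ to it is $C^1$. Its image is therefore a null set. \\

iii) The derivative of $P\hat\rho$ at $u \in H_0$ is $h \mapsto \sum_i \lambda_i(\rho,u) \langle h, Pb_i \rangle Pb_i$, $h \in H$. The Cauchy-Binet formula gives \eqref{eq2.3}. The sum is positive since the vectors $Pb_i$ span $H$.
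\end{proof}

\begin{proposition}\label{prop2.1}
Let $1<p<\infty$. For every admissible $\rho$
\begin{equation}\label{eq2.4}
R(H,p) \ge \int_{H_0} F_p(\hat\rho(u)) \, D_\rho(u) \, du \ .
\end{equation}
Equality holds for $\rho = \theta_p$, where $\theta_p(s) := s^{1/(p-1)}$.
\end{proposition}

\begin{proof}
We have $F_p(\hat\rho(u)) \le M_p(P\hat\rho(u))$. By Lemma \ref{lem1} we may substitute $y=P\hat\rho(u)$ and find
\begin{equation}\label{eq2.5}
\int_{H_0} F_p(\hat\rho(u)) D_\rho(u) \, du \le \int_{P\hat\rho(H_0)} M_p(y) \, dy \le R(H,p) \ .
\end{equation}

Now fix $y \in H$. To find $M_p(y)$ we have to minimize $\frac 1 p \sum_j |x_j|^p$ under the constraint $Px=y$. This function is $C^1$, strictly convex and coercive, so there is exactly one minimizer. With a multiplier $u \in H$, the Lagrange function is
$$L(x,u) = \frac 1 p \sum_{j=1}^n |x_j|^p - \langle u, Px-y \rangle \ .$$
Since $\langle u,Px \rangle = \langle u,x \rangle$, the Lagrange equations are
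$$|x_j|^{p-2} x_j = u_j \ , \quad j=1,\ldots,n \ .$$
They say that $x = \hat\theta_p(u)$. By convexity they are both necessary and sufficient for a minimum.

Necessity shows that $P\hat\theta_p$ maps $H$ onto $H$. By Lemma \ref{lem1}, $P\hat\theta_p(H_0)$ then has full measure. Sufficiency shows that $F_p(\hat\theta_p(u)) = M_p(P\hat\theta_p(u))$ for all $u \in H$. So both inequalities in \eqref{eq2.5} are equalities for $\rho=\theta_p$.
\end{proof}

For the simplex the corresponding formula is a finite sum. Let $H \subset \mathbf 1^\perp \subset \R^N$ have dimension $k$. Put $W := H^\perp$, $v_j := P_H e_j$ and $w_j := P_W e_j$. Then $\dim W = c$ and
\begin{equation}\label{eq2.6}
\sum_{j=1}^N |v_j|^2 = k \ , \quad \sum_{j=1}^N |w_j|^2 = c \ , \quad \langle w_j, \mathbf 1 \rangle = 1 \ .
\end{equation}
The $v_j$ span $H$ and add up to zero. Hence $0$ is an interior point of $K := P_H \Delta^n = \conv\{v_1,\ldots,v_N\}$.

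Triangulate the boundary of $K$ without new vertices. Label each vertex of $K$ by one index $j$ for which it equals $v_j$, and let $\mathcal F$ be the family of index sets of the $(k-1)$-simplices. The cones
$$C_I := \Big\{ \sum_{i \in I} z_i v_i \ \Big| \ z_i \ge 0 \Big\} \ , \quad I \in \mathcal F \ ,$$
cover $H$ and have disjoint interiors. Therefore
\begin{equation}\label{eq2.7}
k! \, \vol_k(K) = \sum_{I \in \mathcal F} d_I \ , \quad d_I := |\det (v_i)_{i \in I}| = |\det (w_j)_{j \notin I}| > 0 \ .
\end{equation}
The two determinants, taken in $H$ and in $W$, have the same modulus because they are complementary minors of an orthogonal $N \times N$ matrix.

\section{Prerequisites}

Two estimates are needed. The first is used for the balls. It says that the radial map which carries the density $f_r$ to the density $f_p$, $p<r$, expands in every direction. The second is an integral inequality used for the simplex.

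\begin{proposition}\label{prop3.1}
Let $1 \le p<r<\infty$ and define $T : [0,\infty) \to [0,\infty)$ by
\begin{equation}\label{eq3.1}
\int_0^{T(s)} f_p(t) \, t^{m-1} \, dt = \int_0^s f_r(t) \, t^{m-1} \, dt \ .
\end{equation}
Then $T$ is admissible, and for all $s>0$
\begin{equation}\label{eq3.2}
T'(s) \left(\frac{T(s)} s\right)^{m-1} = \frac{f_r(s)}{f_p(T(s))} \ , \qquad T'(s) > \frac{T(s)} s > 1 \ .
\end{equation}
\end{proposition}

The proof rests on the classical Lorenz ordering of the gamma distributions, in the following form. By $X_\mu$ we denote a random variable with density $t^{\mu-1}e^{-t}/\Gamma(\mu)$ on $(0,\infty)$.

\begin{lemma}\label{lem2}
Let $\mu>\nu>0$, and let $a,b>0$ satisfy $\P(X_\mu \le a) = \P(X_\nu \le b)$. Then
$$\frac{a^\mu e^{-a}}{\Gamma(1+\mu)} < \frac{b^\nu e^{-b}}{\Gamma(1+\nu)} \ .$$
\end{lemma}

\begin{proof}
We may take $X_\mu = X_\nu + X_{\mu-\nu}$ with independent summands. Then $X_\nu/X_\mu$ is independent of $X_\mu$ and has mean $\nu/\mu$. Hence $\E(X_\nu \, | \, X_\mu) = \frac \nu \mu X_\mu$.

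The events $A := \{X_\mu \le a\}$ and $B := \{X_\nu \le b\}$ have the same probability, so
$$\E (X_\nu 1_A) - \E (X_\nu 1_B) = \E \big( (X_\nu-b)(1_A-1_B) \big) > 0 \ .$$
Indeed, the last integrand is non-negative, and it is positive on the event $\{X_\nu<b, \ X_{\mu-\nu}>a\}$. It follows that $\frac 1 \mu \E(X_\mu 1_A) > \frac 1 \nu \E(X_\nu 1_B)$. Integration by parts gives
$$\frac 1 \mu \E(X_\mu 1_A) = \P(A) - \frac{a^\mu e^{-a}}{\Gamma(1+\mu)} \ , \quad \frac 1 \nu \E(X_\nu 1_B) = \P(B) - \frac{b^\nu e^{-b}}{\Gamma(1+\nu)} \ ,$$
and the lemma follows.
\end{proof}

{\it Proof} of Proposition \ref{prop3.1}. \\
Both integrands in \eqref{eq3.1} are positive and smooth on $(0,\infty)$, with total integral $1/(m \kappa_m)$. So $T$ is admissible, and differentiating \eqref{eq3.1} gives the identity in \eqref{eq3.2}.

Fix $s>0$ and put $\mu := m/p$, $\nu := m/r$, $a := (\beta_p T(s))^p$ and $b := (\beta_r s)^r$. Then $\mu>\nu$, and \eqref{eq3.1} means that $\P(X_\mu \le a) = \P(X_\nu \le b)$. By the definition of $\beta_p$ and $\beta_r$,
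$$\frac{a^\mu e^{-a}}{\Gamma(1+\mu)} = \kappa_m T(s)^m f_p(T(s)) \ , \quad \frac{b^\nu e^{-b}}{\Gamma(1+\nu)} = \kappa_m s^m f_r(s) \ .$$
Lemma \ref{lem2} and the identity in \eqref{eq3.2} now yield
$$\frac{s \, T'(s)}{T(s)} = \frac{s^m f_r(s)}{T(s)^m f_p(T(s))} > 1 \ .$$
In particular $T(s)/s$ is strictly increasing. Since $f_p(0)=f_r(0)=1$, it follows from \eqref{eq3.1} that $T(s)/s \to 1$ as $s \to 0$. Thus $T(s)/s>1$ for $s>0$. \hfill $\Box$

\vspace{0.5cm}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

\begin{proposition}\label{prop3.2}
Let $w_1,\ldots,w_N$ be non-zero vectors in a $c$-dimensional Euclidean space $W$. Put
$$\sigma := \sum_{j=1}^N |w_j| \ , \quad \alpha_j := \frac{c \, |w_j|} \sigma \ , \quad \Phi_j(s) := \Phi\left(\frac s {|w_j|}\right)^{\alpha_j} \ .$$
Then for every $J \subset \{1,\ldots,N\}$ with $|J|=c$
$$A_J := \int_W \prod_{j \in J} \Phi_j'(\langle g,w_j \rangle) \prod_{j \notin J} \Phi_j(\langle g,w_j \rangle) \, dg \ \ge \ \left(\frac c \sigma\right)^c \ .$$
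If equality holds, then, with $z_j := \langle g,w_j \rangle/|w_j|$, the function
\begin{equation}\label{eq3.3}
\Lambda(g) := \sum_{j=1}^N \alpha_j \ln \Phi(z_j) + \sum_{j \in J} \ln \frac{\varphi(z_j)}{\Phi(z_j)} + \frac{|g|^2} 2 + \frac c 2 \ln(2\pi)
\end{equation}
is constant on $W$.
\end{proposition}

\begin{proof}
At the point $\langle g,w_j \rangle$ we have $\Phi_j'/\Phi_j = \frac c \sigma \, \varphi(z_j)/\Phi(z_j)$. If $G$ is a standard Gaussian vector in $W$, we therefore get
$$A_J = \left(\frac c \sigma\right)^c \E \, e^{\Lambda(G)} \ .$$
For $g=G$ each $z_j$ is standard normal, and $\Phi(z_j)$ is uniformly distributed on $(0,1)$. Hence $\E \ln \Phi(z_j) = -1$ and $\E \ln \varphi(z_j) = -h$, where $h := \frac 1 2 \ln(2\pi e)$. The last two terms of \eqref{eq3.3} together have mean $ch$. Since $\sum_j \alpha_j = c$,
$$\E \Lambda(G) = -c + c(1-h) + ch = 0 \ .$$
By Jensen's inequality $\E \, e^{\Lambda(G)} \ge 1$. Equality forces $\Lambda(G)$ to be almost surely constant, and $\Lambda$ is continuous.
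\end{proof}

\section{Proof of Theorem 1.1}

\begin{proof}
Since $H$ is not a coordinate subspace, we have $k<n$, also after deleting the blocks which vanish on $H$. \\

i) Let $1<p<r<\infty$. Take $T$ from Proposition \ref{prop3.1} and put
$$\theta := \theta_p \ , \quad \rho := T^{-1} \circ \theta \ .$$
Then $\rho$ is admissible. Fix $u \in H_0$ and let $s_j := \rho(|u_j|)>0$. Since $\theta = T \circ \rho$,
$$\theta'(|u_j|) = T'(s_j) \, \rho'(|u_j|) \ , \quad \frac{\theta(|u_j|)}{|u_j|} = \frac{T(s_j)}{s_j} \ \frac{\rho(|u_j|)}{|u_j|} \ .$$
Thus $\lambda_i(\theta,u) = \tau_i \, \lambda_i(\rho,u)$ for $i=1,\ldots,nm$. In the $j$-th block, one of the factors $\tau_i$ equals $T'(s_j)$ and the other $m-1$ equal $T(s_j)/s_j$. By \eqref{eq3.2} all $\tau_i$ are greater than $1$, and
$$\tau := \prod_{i=1}^{nm} \tau_i = \prod_{j=1}^n \frac{f_r(s_j)}{f_p(T(s_j))} = \frac{F_r(\hat\rho(u))}{F_p(\hat\theta(u))} \ .$$

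Each set $I$ in \eqref{eq2.3} has $km<nm$ elements, so $\prod_{i \in I} \tau_i < \tau$. The coefficients $(\det (Pb_i)_{i \in I})^2$ are the same for $\theta$ and $\rho$, and they are not all zero. Comparing the two sums term by term gives $D_\theta(u) < \tau \, D_\rho(u)$, that is,
\begin{equation}\label{eq4.1}
F_p(\hat\theta(u)) \, D_\theta(u) < F_r(\hat\rho(u)) \, D_\rho(u) \ , \quad u \in H_0 \ .
\end{equation}

ii) We integrate \eqref{eq4.1}. On the left we use the equality case of Proposition \ref{prop2.1}. On the right we use inequality \eqref{eq2.4} for the exponent $r$. This yields
$$R(H,p) = \int_{H_0} F_p(\hat\theta(u)) D_\theta(u) \, du < \int_{H_0} F_r(\hat\rho(u)) D_\rho(u) \, du \le R(H,r) \ .$$

iii) For $1 \le p \le r \le \infty$ we have $B_p^{n,m} \subset B_r^{n,m} \subset n^{1/p-1/r} B_p^{n,m}$, and likewise with $k$ in place of $n$. Hence $R(H,\cdot)$ is continuous on $[1,\infty]$. It is strictly increasing on $(1,\infty)$ by ii), and therefore on $[1,\infty]$.
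\end{proof}

\section{Projections of the simplex}

We use the notation of \eqref{eq2.6} and \eqref{eq2.7}. By \eqref{eq1.1}, the subspaces named in Theorem \ref{th2} give equality. It remains to prove the two bounds and to show that no other subspace attains them. \\

{\it Proof} of Theorem \ref{th2} (a). \\
i) Consider the convex body
$$Q := P_H \{ z \in \R^N \ | \ z_j \ge 0 \text{ for all } j \ , \ |z| \le 1 \} \supset K \ .$$
If $y = \sum_{i \in I} z_i v_i$ with $z_i \ge 0$, then $\|y\|_Q \le |z|$. So for $I \in \mathcal F$
\begin{equation}\label{eq5.1}
\int_{C_I} e^{-\|y\|_Q^2/2} \, dy \ \ge \ d_I \int_{[0,\infty)^k} e^{-|z|^2/2} \, dz = d_I \left(\frac \pi 2\right)^{k/2} \ .
\end{equation}
By \eqref{eq2.1}, the left sides add up to $(2\pi)^{k/2} \vol_k(Q)/\kappa_k$. With \eqref{eq2.7} we get
\begin{equation}\label{eq5.2}
k! \, \vol_k(K) \le 2^k \, \frac{\vol_k(Q)}{\kappa_k} \ .
\end{equation}

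ii) Write $t_+ := \max(t,0)$. The support function of $Q$ at $u \in H$ is $h_Q(u) = (\sum_j (u_j)_+^2)^{1/2}$. Hence $h_Q(u)^2 + h_Q(-u)^2 = |u|^2$. Let $\omega$ be the rotation invariant probability measure on the unit sphere of $H$. Urysohn's inequality, see \cite{S}, states that $(\vol_k(Q)/\kappa_k)^{1/k} \le \int h_Q \, d\omega$ for every convex body $Q$ in $H$. Together with the Cauchy-Schwarz inequality it gives
\begin{equation}\label{eq5.3}
\left(\frac{\vol_k(Q)}{\kappa_k}\right)^{1/k} \le \int h_Q \, d\omega \le \left(\int h_Q^2 \, d\omega\right)^{1/2} = \frac 1 {\sqrt 2} \ .
\end{equation}
By \eqref{eq5.2}, $k! \, \vol_k(K) \le 2^{k/2}$. \\

iii) Assume that equality holds. Equality in \eqref{eq5.3} shows that $h_Q = 1/\sqrt 2$ on the sphere, so $\|y\|_Q = \sqrt 2 \, |y|$. Equality in \eqref{eq5.1} then gives $2 \, |\sum_{i \in I} z_i v_i|^2 = |z|^2$ for all $z \in [0,\infty)^k$. Thus $(\sqrt 2 \, v_i)_{i \in I}$ is an orthonormal basis of $H$ for each $I \in \mathcal F$.

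Fix $I \in \mathcal F$ and $i \in I$. There is a second simplex of the triangulation which has the $v_l$, $l \in I \setminus \{i\}$, as vertices. Its remaining vertex $v_{i'}$ is orthogonal to these vectors, has length $1/\sqrt 2$ and differs from $v_i$. So $v_{i'} = -v_i$. The $2k$ vectors $\pm v_i$, $i \in I$, already contribute $k$ to the first sum in \eqref{eq2.6}. Hence all other $v_j$ vanish. Since $u_j = \langle u,v_j \rangle$ for $u \in H$, the space $H$ is contained in the span of the $k$ vectors $e_i - e_{i'}$, and by dimension it equals this span. \hfill $\Box$

\vspace{0.5cm}

{\it Proof} of Theorem \ref{th2} (b). \\
i) By \eqref{eq2.6} the vectors $w_j$ are non-zero. Let $X=(X_1,\ldots,X_N)$ have independent coordinates, where $X_j$ has the distribution function $\Phi_j$ of Proposition \ref{prop3.2}. Since $P_H X$ has a density,
\begin{equation}\label{eq5.4}
\sum_{I \in \mathcal F} \P(-P_H X \in C_I) = 1 \ .
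\end{equation}

Fix $I \in \mathcal F$ and let $J$ be its complement, so that $|J|=c$. We have $-P_H X \in C_I$ if and only if $X + \sum_{i \in I} z_i e_i \in W$ for some $z_i \ge 0$. This means that there is $g \in W$ with
$$X_j = g_j \ \text{ for } j \in J \ , \qquad X_i \le g_i \ \text{ for } i \in I \ .$$
Here $g_j = \langle g,w_j \rangle$. By \eqref{eq2.7}, the map $g \mapsto (g_j)_{j \in J}$ is a linear bijection from $W$ to $\R^J$ whose determinant has modulus $d_I$. We condition on $(X_j)_{j \in J}$ and substitute this map. With Proposition \ref{prop3.2} we find
$$\P(-P_H X \in C_I) = d_I \, A_J \ge d_I \left(\frac c \sigma\right)^c \ .$$
By \eqref{eq2.6} and the Cauchy-Schwarz inequality, $\sigma \le \sqrt{Nc}$. Now \eqref{eq2.7} and \eqref{eq5.4} give
\begin{equation}\label{eq5.5}
k! \, \vol_k(K) \le \left(\frac \sigma c\right)^c \le \left(\frac N c\right)^{c/2} \ .
\end{equation}

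ii) Assume that both inequalities in \eqref{eq5.5} are equalities. Then $|w_j|^2 = \alpha_j = c/N$ for all $j$. Fix $I$ and $J$ as above. The function $\Lambda$ in \eqref{eq3.3} is constant. For $t \to \infty$ and $z \in \R$,
$$\frac 2 {t^2} \ln \Phi(tz) \to z_+^2 - z^2 \ , \quad \frac 2 {t^2} \ln \frac{\varphi(tz)}{\Phi(tz)} \to -z_+^2 \ .$$
Moreover $|g|^2 = \sum_j \langle g,w_j \rangle^2 = \frac c N \sum_j z_j^2$ for $g \in W$. Letting $t \to \infty$ in $2\Lambda(tg)/t^2$, we obtain
\begin{equation}\label{eq5.6}
\frac c N \sum_{j=1}^N \langle g,w_j \rangle_+^2 = \sum_{j \in J} \langle g,w_j \rangle_+^2 \ , \quad g \in W \ .
\end{equation}

Since $\langle w_j,\mathbf 1 \rangle = 1$, two of the vectors $w_j$ are parallel only if they are equal. For pairwise non-parallel vectors $w \ne 0$, the functions $g \mapsto \langle g,w \rangle_+^2$ are linearly independent. Indeed, near a point which lies on exactly one of the hyperplanes $w^\perp$, only the corresponding function fails to be $C^2$.

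The vectors $w_j$, $j \in J$, are distinct, since they form a basis of $W$. Comparing coefficients in \eqref{eq5.6}, we see that every $w_i$ equals one of them and that each of them occurs exactly $N/c$ times. This defines a partition $\mathcal P$ into $c$ classes of size $N/c$. The coordinates $g_i = \langle g,w_i \rangle$ of any $g \in W$ are constant on these classes. As $\dim W = c$, the space $W$ consists of all vectors with this property. Hence $H = W^\perp = H_{\mathcal P}$. \hfill $\Box$

\end{document}
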